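# The symmetries of the basic gerbe form a string group: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a compact, simple, simply connected Lie group and $\mathcal G$ a basic gerbe on $H$. Bunk proved that the smooth 2-group $\mathrm{Sym}(\mathcal G)$ of symmetries of $\mathcal G$ covering left translations is a smooth string group extension of $H$. We give a short proof that needs no cocycle for the extension. Restricting a symmetry to the identity element trivialises the pullback of $\mathcal G$ to $\mathrm{Sym}(\mathcal G)$. Hence the isomorphism $\pi_3H\to\mathbb Z$ defined by $\mathcal G$ factors through the boundary map $\mathbb Z\to\mathbb Z$ of the extension, which must therefore be an isomorphism.

## 1. The theorem

### Smooth groups

Let $\mathrm{Cart}$ be the category of manifolds diffeomorphic to some $\mathbb R^n$, with smooth maps. Let $\mathcal P$ be the $\infty$-category of presheaves of spaces on $\mathrm{Cart}$. Limits and colimits are meant in the homotopy sense and are computed objectwise. Nothing is sheafified. We regard a manifold $M$ as the presheaf $C^\infty(-,M)$, and a space as a constant presheaf. We regard groupoids and 2-groupoids as spaces through their nerves.

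The *underlying space* of $X\in\mathcal P$, written $\mathrm S_eX$ in [B1], is
$$
SX=\big|[n]\mapsto X(\Delta_e^n)\big|,\qquad \Delta_e^n=\{t\in\mathbb R^{n+1}: \textstyle\sum t_i=1\}.
$$
Realisation of simplicial spaces preserves colimits and finite products, so $S$ does too. Also $SK\simeq K$ for a constant presheaf $K$. For a manifold $M$ there is a natural equivalence $SM\simeq M$. This is the classical comparison of smooth and continuous singular complexes (see [B2] for this form), and the definition below presupposes it.

A group object $G$ in an $\infty$-topos, such as $\mathcal P$ or spaces, is encoded by its bar construction $G_\bullet$, where $G_n\simeq G^n$. Put $BG=|G_\bullet|$. Then $G_\bullet$ is the Čech nerve of $*\to BG$, and $B$ and $\Omega$ are inverse equivalences between group objects and pointed connected objects [L, 7.2.2.11]. A sequence of homomorphisms $A\to G\to H$ is an *extension* if $BA\to BG\to BH$ is a fibre sequence [NSS]. The functor $S$ preserves group objects and commutes with $B$.

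Let $H$ be a compact, simple, simply connected Lie group with identity $e$. It is 2-connected and $\pi_3H\cong\mathbb Z$ (Cartan, Bott; see [Bo]). The Hurewicz and universal coefficient theorems give:

**(H)** $\mathrm H^3(H;\mathbb Z)\cong\mathbb Z$, and a map $H\to K(\mathbb Z,3)$ represents a generator if and only if it is an isomorphism on $\pi_3$.

**Definition** [B1, §4.1]. An extension $A\to G\to H$ in $\mathcal P$ is a *smooth string group extension* if:

1. $SA\to SG\to SH$ is an extension of group objects in spaces;
2. $SA$ is a $K(\mathbb Z,2)$;
3. the classifying map $H\simeq SH\to BSA\simeq K(\mathbb Z,3)$ of the bundle $SG\to SH$ represents a generator of $\mathrm H^3(H;\mathbb Z)$.

### Gerbes

We use two standard facts about bundle gerbes without connection [Mu, MS, W, NS]. Write $\mathrm{HLB}(M)$ for the monoidal groupoid of hermitian line bundles on $M$. Call an open cover *good* if its nonempty finite intersections lie in $\mathrm{Cart}$. Every manifold has a good cover.

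**(G1)** Bundle gerbes form a presheaf of 2-groupoids $M\mapsto\mathrm{Grb}(M)$ on manifolds. For each gerbe $\mathcal G$ on $M$, tensoring with line bundles is a monoidal equivalence $\mathrm{HLB}(M)\simeq\mathrm{Aut}(\mathcal G)$. It is compatible with pullbacks and with isomorphisms of gerbes.

**(G2)** The Dixmier–Douady class is a natural bijection $\mathrm{DD}\colon\pi_0\mathrm{Grb}(M)\to\mathrm H^3(M;\mathbb Z)$. It is defined as follows. On a good cover $\{U_a\}$, choose trivialisations of $\mathcal G$ over the $U_a$ and 2-isomorphisms between them over double intersections. Their failure to compose over triple intersections is a $U(1)$-valued Čech 2-cocycle $g$. Then $\mathrm{DD}(\mathcal G)$ is the image of $[g]$ under the connecting homomorphism of $\mathbb Z\to\mathbb R\to U(1)$.

Let $\mathcal G$ be a gerbe on $H$. For $c\in\mathrm{Cart}$ and a smooth map $h\colon c\to H$, define
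$$
\Phi_h,\ \mathrm{pr}\colon c\times H\to H,\qquad \Phi_h(u,x)=h(u)x,\quad \mathrm{pr}(u,x)=x.
$$
The groupoid $\mathrm{Sym}(\mathcal G)(c)$ has as objects the pairs $(h,\alpha)$, where $\alpha\colon\mathrm{pr}^*\mathcal G\to\Phi_h^*\mathcal G$ is a 1-isomorphism. Its morphisms are the 2-isomorphisms between pairs with the same $h$.

Put $p(h,\alpha)=h$. By (G1), the fibre of $p$ over the constant map $e$ is $\mathrm{HLB}^H(c):=\mathrm{HLB}(c\times H)$. Let $i$ be its inclusion. Composition of symmetries makes $\mathrm{Sym}(\mathcal G)$ a group object, and makes $i$ and $p$ homomorphisms [BMS, §5]. This construction is needed to state the theorem, and we take nothing else from [BMS].

**Theorem** (Bunk [B1, §4.3]). *If $\mathrm{DD}(\mathcal G)$ generates $\mathrm H^3(H;\mathbb Z)$, then*
$$
\mathrm{HLB}^H\xrightarrow{\ i\ }\mathrm{Sym}(\mathcal G)\xrightarrow{\ p\ }H
$$
*is a smooth string group extension. In particular, $S\,\mathrm{Sym}(\mathcal G)\to H$ is a 3-connected cover.*

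## 2. Previous work and what is new

Stolz [St] constructed a topological string group from the automorphisms of a basic $PU(\mathcal H)$-bundle that cover left translations. Nikolaus, Sachse and Wockel [NSW] made this model smooth. Fiorenza, Rogers and Schreiber [FRS] used the symmetries of a gerbe with connection.

Bunk, Müller and Szabo [BMS] constructed $\mathrm{Sym}(\mathcal G)$, computed its Čech class, and proposed it as a string group model. Bunk [B1] gave the definition above and proved the theorem. Bunk and Shahbazi [BS] later constructed such extensions for general higher geometric structures and obtained a further string group model. They quote the present theorem from [BMS, B1]. I know of no other proof of it.

What is new here is the proof. It compares with Bunk's as follows.

| Task | In [B1] | Here |
|---|---|---|
| $S$ preserves the extension | Theory of actions and principal $\infty$-bundles (§3 and Appendix A) | One bar construction |
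| The kernel is a $K(\mathbb Z,2)$ | The $\mathbb R$-local homotopy theory of [B2], and a smooth homotopy equivalence from [BMS] | The exponential sequence |
| The class is a generator | Descent for $B^k(U(1)^H)$, comparison of cohomology with coefficients in $U(1)^H$ and $U(1)$, transport of classifying maps along $S$, and the computation in [BMS, §8] | The definition of $\mathrm{DD}$, and the fact that an integer dividing $1$ is $\pm1$ |

The last row is the main simplification. The only cocycle that appears below is the one defining $\mathrm{DD}(\mathcal G)$. No result of [B1] is used.

Several ideas are borrowed. Evaluating a symmetry at the identity is Stolz's idea (see also [NSW, §3]). He proves that evaluation is an equivalence on fibres, whereas we need only that the evaluation map exists. The lemma below is a result of [B1, §3.3], reproved with the classical bar construction (compare [May]). The surjectivity of $p$ and the description of the kernel as a delooping appear in [BMS]. The map $\beta$ in Step 3 is standard; see [FSS].

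## 3. The proof

**Lemma.** *For every homomorphism $f\colon K\to L$ of group objects in $\mathcal P$, the functor $S$ preserves the fibre of $Bf$. Hence $S$ takes extensions to extensions.*

*Proof.* First let $f$ be a homomorphism in any $\infty$-topos. Let $E_\bullet$ be the décalage of $L_\bullet$. Thus $E_n=L_{n+1}$, and the omitted face map $E_\bullet\to L_\bullet$ is the projection $L\times L^n\to L^n$ in degree $n$. Form the pullback
$$
\begin{array}{ccc}
E_\bullet\times_{L_\bullet}K_\bullet&\to&E_\bullet\\
\downarrow&&\downarrow\\
K_\bullet&\to&L_\bullet
\end{array}
\qquad\text{which in degree $n$ is}\qquad
\begin{array}{ccc}
L\times K^n&\to&L\times L^n\\
\downarrow&&\downarrow\\
K^n&\to&L^n.
\end{array}
\tag{1}
$$
Since $L_\bullet$ is the Čech nerve of $*\to BL$, we have $E_\bullet\simeq *\times_{BL}L_\bullet$. So the top row of (1) is the base change of the bottom row along $*\to BL$. Colimits in an $\infty$-topos commute with base change. The realisation of (1) is therefore the fibre square of $Bf$, with top row $*\times_{BL}BK\to *$.

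Now take $f$ in $\mathcal P$. Since $S$ preserves finite products, it carries the square (1) for $f$ to the square (1) for $Sf$. Since $S$ commutes with realisation, it carries the fibre square of $Bf$ to that of $B(Sf)$. ∎

We now prove the theorem. Write $A=\mathrm{HLB}^H$ and $G=\mathrm{Sym}(\mathcal G)$.

### Step 1. The sequence and its image under $S$ are extensions

The homomorphism $p\circ i$ is trivial, so $BA$ maps to the fibre $F$ of $Bp$. We check that this map is an equivalence at each $c\in\mathrm{Cart}$.

Every $h\colon c\to H$ is homotopic to the constant map $e$, so $\Phi_h$ is homotopic to $\mathrm{pr}$. By (G2), $\mathrm{pr}^*\mathcal G\cong\Phi_h^*\mathcal G$. Thus $G(c)\to H(c)$ is surjective, and so $F(c)$ is connected.

Since $H(c)$ is discrete, the homotopy fibre $\Omega F(c)$ of $G(c)\to H(c)$ is its actual fibre $A(c)$. So $BA(c)\to F(c)$ is a map of connected spaces that is an equivalence on loop spaces. Hence it is an equivalence.

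Thus $A\to G\to H$ is an extension. By the lemma, so is $SA\to SG\to SH$. In particular, the latter is a fibre sequence of spaces.

### Step 2. $SA$ is a $K(\mathbb Z,2)$

Put $V(c)=C^\infty(c\times H,\mathbb R)$ and $T(c)=C^\infty(c\times H,U(1))$. The manifold $c\times H$ is 2-connected. So every line bundle on it is trivial, and the inclusion of the trivial bundle is an equivalence $BT\simeq A$. Also, every $U(1)$-valued function on it has a logarithm, so $0\to\mathbb Z\to V(c)\to T(c)\to0$ is exact. Taking $c=\Delta_e^\bullet$ gives an exact sequence of simplicial abelian groups
$$
0\to\mathbb Z\to SV\to ST\to0 .
$$

Scalar multiplication induces a map $S\mathbb R\times SV\to SV$. The points $0$ and $1$ are joined by an edge in $S\mathbb R$, so the identity of $SV$ is homotopic to zero. Hence $SV$ is contractible and $ST$ is a $K(\mathbb Z,1)$. It follows that $SA\simeq BST$ is a $K(\mathbb Z,2)$.

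### Step 3. The gerbe detects $\pi_3$

Restrict $\mathrm{Grb}$ to $\mathrm{Cart}$ and regard it as an object of $\mathcal P$. The gerbe $\mathcal G$ defines a map
$$
\gamma\colon H\to\mathrm{Grb},\qquad h\mapsto h^*\mathcal G .
$$
For a presheaf $Q$ of abelian groups, let $B^nQ$ be the presheaf $c\mapsto K(Q(c),n)$. All gerbes and line bundles on $c\in\mathrm{Cart}$ are trivial. So by (G1), the inclusion of the trivial gerbe is an equivalence $B^2U(1)\simeq\mathrm{Grb}$. The sequence $0\to\mathbb Z\to\mathbb R\to U(1)\to0$ is objectwise exact on $\mathrm{Cart}$, so it has a connecting map
$$
\beta\colon\mathrm{Grb}\simeq B^2U(1)\to B^3\mathbb Z .
$$
The target is the constant presheaf $K(\mathbb Z,3)$. Define
$$
d=S(\beta\gamma)\colon SH\to K(\mathbb Z,3).
$$

*Claim: $d$ is an isomorphism on $\pi_3$.*

Choose a good cover $\mathcal U=\{U_a\}$ of $H$. Let
$$
C=\Big|[k]\mapsto\coprod U_{a_0}\cap\dots\cap U_{a_k}\Big|\in\mathcal P,
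$$
where the coproduct runs over the nonempty intersections. Let $j\colon C\to H$ be the canonical map. By the Yoneda lemma and the Dold–Kan correspondence, homotopy classes of maps $C\to B^nQ$ are the Čech classes in $\check{\mathrm H}^n(\mathcal U;Q)$. Composition with $\beta$ is the Čech connecting homomorphism, up to sign.

The map $\gamma j$ is the descent datum formed by the gerbes $\mathcal G|_{U_a}$. The choices in (G2) identify it with the datum formed by trivial gerbes, identity 1-isomorphisms and the cocycle $g$. So $\beta\gamma j$ is represented by an integer cocycle of class $\pm\mathrm{DD}(\mathcal G)$.

An integer cocycle is constant on each intersection. The map it defines therefore factors through the collapse $C\to N$, where $N$ is the nerve of the cover, regarded as a constant presheaf. The functor $S$ sends this collapse to an equivalence, because it preserves colimits and contracts each intersection. Consequently
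$$
(Sj)^*[d]=\pm\mathrm{DD}(\mathcal G)\quad\text{in}\quad \mathrm H^3(N;\mathbb Z)=\check{\mathrm H}^3(\mathcal U;\mathbb Z)\cong\mathrm H^3(H;\mathbb Z).
\tag{2}
$$
Thus $(Sj)^*$ is a homomorphism of infinite cyclic groups that sends $[d]$ to a generator. So it is an isomorphism and $[d]$ is a generator. The claim follows from (H).

### Step 4. The gerbe is trivial on its own symmetry group

On $c\times\{e\}$, the map $\Phi_h$ equals $h$ and the map $\mathrm{pr}$ is constant. So a symmetry $(h,\alpha)$ restricts to an isomorphism
$$
\alpha|_{c\times\{e\}}\colon e^*\mathcal G\to h^*\mathcal G .
$$
These isomorphisms form a null-homotopy of $\gamma p\colon G\to\mathrm{Grb}$. To see that they are coherent, note that $G$ is by definition the homotopy fibre, over $\mathcal G$, of the map
$$
H\to\mathrm{Grb}(-\times H),\qquad h\mapsto\Phi_h^*\mathcal G,
$$
and that $\gamma$ is this map followed by restriction to $e$.

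Composing with $\beta$ and applying $S$ gives a null-homotopy of $d\circ Sp$. This is a map from the fibre sequence $SA\to SG\to SH$ to the fibre sequence $\Omega K(\mathbb Z,3)\to *\to K(\mathbb Z,3)$. Their long exact sequences give a commutative square
$$
\begin{array}{ccc}
\pi_3SH&\xrightarrow{\ \partial\ }&\pi_2SA\\
{\scriptstyle d_*}\big\downarrow&&\big\downarrow{\scriptstyle\rho}\\
\pi_3K(\mathbb Z,3)&\xrightarrow{\ \cong\ }&\pi_2\Omega K(\mathbb Z,3).
\end{array}
\tag{3}
$$
All four groups are infinite cyclic, the upper right one by Step 2. By Step 3, $\rho\partial$ is an isomorphism. If a product of two integers is $\pm1$, then so is each factor. Hence $\partial$ and $\rho$ are isomorphisms.

The classifying map $SH\to BSA$ induces $\pm\partial$ on $\pi_3$. By (H), it represents a generator. Together with Steps 1 and 2, this verifies the definition.

Finally, $SA$ is a $K(\mathbb Z,2)$ and $\partial$ is bijective. The long exact sequence then shows that $\pi_3SG=0$ and that $\pi_nSG\to\pi_nH$ is bijective for $n\ne3$. So $SG\to H$ is a 3-connected cover. ∎

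## 4. Two complements

Neither result in this section is used above. They recover two further pieces of information from [BMS, B1] by the same method.

### Gerbes of any level

**Corollary.** *If $\mathrm{DD}(\mathcal G)$ is $k$ times a generator, then $\partial$ is multiplication by $\pm k$. Hence $\pi_2S\,\mathrm{Sym}(\mathcal G)\cong\mathbb Z/k\mathbb Z$, and the sequence is a smooth string group extension only when $k=\pm1$.*

*Proof.* Steps 1 and 2, formula (2) and square (3) hold for every $\mathcal G$. The map $(Sj)^*$ does not depend on $\mathcal G$. Neither does $\rho$: after trivialising $\mathcal G$ at the point $e$, it is induced by restricting line bundles to $c\times\{e\}$ and then applying $\Omega\beta$. A basic gerbe exists by (G2), so both maps are isomorphisms by the proof above. Now (2) gives $d_*=\pm k$, and (3) gives $\partial=\pm k$. ∎

### Bunk's characterisation of extensions

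Bunk's route to the theorem passes through the following general result. It too follows quickly from square (1).

**Proposition** [B1, §3.3]. *Let $A\xrightarrow{i}G\xrightarrow{p}H$ be any sequence of group objects in an $\infty$-topos. As usual for fibre sequences, this includes a trivialisation of the homomorphism $p\circ i$. The following are equivalent.*

1. *The sequence is an extension.*
2. *It is a fibre sequence of group objects, and the map underlying $p$ is an effective epimorphism.*
3. *It is a fibre sequence of underlying objects, and the map underlying $p$ is an effective epimorphism.*
4. *The map $p$ is a principal $A$-bundle; that is, the induced map $|G\times A^\bullet|\to H$ is an equivalence.*

*Proof.* Let $F$ be the fibre of $Bp$. The trivialisation gives a pointed map $u\colon BA\to F$ over $BG$. Condition 1 says that $u$ is an equivalence.

The description of fibres by square (1) is natural in the homomorphism. Apply it to the morphism from $A\to G$ to $1\to H$ given by $p$ and the trivialisation. It shows that the base change of $*\to BA\xrightarrow{u}F$ along $*\to BG$ is
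$$
G\to|G\times A^\bullet|\to H,
$$
with composite $p$. The map $*\to BG$ is an effective epimorphism. So base change along it preserves and detects both equivalences and effective epimorphisms [L, §6.2.3].

This proves that 1 and 4 are equivalent. It also shows that $p$ is an effective epimorphism exactly when $*\to F$ is one, that is, when $F$ is connected.

Next, $u$ is an equivalence exactly when $F$ is connected and $\Omega u\colon A\to\Omega F\simeq\mathrm{fib}(p)$ is an equivalence. So 1 and 2 are equivalent. Finally, the forgetful functor on group objects preserves limits and detects equivalences, so 2 and 3 are equivalent. ∎

## References

[B1] S. Bunk, *Principal ∞-bundles and smooth string group models*, Math. Ann. 387 (2023); arXiv:2008.12263.

[B2] S. Bunk, *The ℝ-local homotopy theory of smooth spaces*, J. Homotopy Relat. Struct. 17 (2022); arXiv:2007.06039.

[BMS] S. Bunk, L. Müller, R. J. Szabo, *Smooth 2-group extensions and symmetries of bundle gerbes*, Comm. Math. Phys. 384 (2021), 1829–1911; arXiv:2004.13395.

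[Bo] R. Bott, *An application of the Morse theory to the topology of Lie-groups*, Bull. Soc. Math. France 84 (1956).

[BS] S. Bunk, C. S. Shahbazi, *Higher geometric structures on manifolds and the gauge theory of Deligne cohomology*, arXiv:2304.06633.

[FRS] D. Fiorenza, C. L. Rogers, U. Schreiber, *Higher U(1)-gerbe connections in geometric prequantization*, Rev. Math. Phys. 28 (2016).

[FSS] D. Fiorenza, U. Schreiber, J. Stasheff, *Čech cocycles for differential characteristic classes: an ∞-Lie theoretic construction*, Adv. Theor. Math. Phys. 16 (2012).

[L] J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, Princeton University Press, 2009.

[May] J. P. May, *Classifying spaces and fibrations*, Mem. Amer. Math. Soc. 155 (1975).

[MS] M. K. Murray, D. Stevenson, *Bundle gerbes: stable isomorphism and local theory*, J. London Math. Soc. 62 (2000).

[Mu] M. K. Murray, *Bundle gerbes*, J. London Math. Soc. 54 (1996).

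[NS] T. Nikolaus, C. Schweigert, *Equivariance in higher geometry*, Adv. Math. 226 (2011); arXiv:1004.4558.

[NSS] T. Nikolaus, U. Schreiber, D. Stevenson, *Principal ∞-bundles: general theory*, J. Homotopy Relat. Struct. 10 (2015).

[NSW] T. Nikolaus, C. Sachse, C. Wockel, *A smooth model for the string group*, Int. Math. Res. Not. (2013); arXiv:1104.4288.

[St] S. Stolz, *A conjecture concerning positive Ricci curvature and the Witten genus*, Math. Ann. 304 (1996).

[W] K. Waldorf, *More morphisms between bundle gerbes*, Theory Appl. Categ. 18 (2007).
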